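\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\brho}{\bar\rho}
\newcommand{\cond}[1]{{\rm($\mathcal C$.#1)}}

\title{Pair statistics of critical point processes: a non-degenerate central limit theorem under a sharp spectral condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

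\begin{abstract}
This paper proves a central limit theorem for bilinear statistics of the critical points of a stationary Gaussian field, with no cutoff at short distances. The field is only $C^2$ and need not be isotropic. We assume that the number of critical points has a fourth moment, which is necessary, and that the spectral density multiplied by $(|\xi|^2+|\xi|^4)\log(e+|\xi|)$ is square integrable. The polynomial part of this weight is necessary and the logarithm cannot be reduced. We show that the limiting variance is positive for every statistic that really depends on pairs. As an application we obtain a functional central limit theorem, with positive definite covariances, for the intensity estimate and the standard Ripley's $K$-function. The results cover the whole Mat\'ern range $\nu>2$. For Mat\'ern fields and smooth fields they extend to statistics of every order. This settles two problems posed by Chevallier, Coeurjolly and Waagepetersen.
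\end{abstract}

\tableofcontents

\section{Introduction}

Inference for spatial point patterns relies largely on pairs of points. Ripley's $K$-function is used to detect clustering or repulsion, to fit models by minimum contrast and to test goodness of fit. Justifying these procedures for a given model requires a central limit theorem for sums over pairs, with a limiting covariance that can be inverted. General theorems exist for point processes whose correlation functions of all orders decay fast \cite{BYY,BS}. Lower bounds on the variance are a separate matter, studied recently in connection with higher-order hyperuniformity \cite{FH,Bj}.

The model considered here is the set of critical points of a stationary Gaussian field. Central limit theorems for counts of critical points were proved in \cite{EL,Nic,ADD} for integrable covariances. For the total count, Gass \cite{Gass} replaced integrability by square integrability and showed that the limiting variance is positive; all cumulants are studied in \cite{AGLS}. Topological functionals of excursion sets are treated in \cite{McA}.

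To our knowledge the only result on pairs is that of Chevallier, Coeurjolly and Waagepetersen \cite[Theorem 8]{CCW}. They prove joint asymptotic normality of linear and bilinear statistics for isotropic $C^5$ fields whose covariance derivatives have an integrable radial envelope. For the Mat\'ern model this requires smoothness $\nu>5$. Pairs closer than a fixed $\eta>0$ have to be discarded, so the usual $K$-function is not covered, and the limit is allowed to be degenerate. Removing $\eta$ and proving that the variance of bilinear statistics is positive are both listed as open in \cite[Section 6]{CCW}.

Our first contribution, Theorem~\ref{thm:clt}, removes the cutoff. It also replaces integrability by square integrability, drops isotropy, and replaces $C^5$ regularity by the moment condition needed for the variance to exist. The difficulty is that the Hessians at two close critical points are almost singular and almost equal. We handle this by a rescaling and a Wegner-type estimate, which use no derivative beyond the second. Theorem~\ref{thm:sharp} shows that the resulting spectral condition is sharp.

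The second contribution, Theorem~\ref{thm:pos}, shows that the limiting variance of a bilinear or multilinear statistic vanishes only for trivial reasons. No Hermite coefficient is computed. We show instead that a statistic with zero limiting variance takes the same value on almost all Morse functions of a torus. Theorem~\ref{thm:K} applies these results to Ripley's $K$-function.

Section~\ref{sec:back} introduces the statistics and the assumptions. Section~\ref{sec:main} states the results, and Section~\ref{sec:concl} says what remains open. Proofs are in the appendices.

\section{Background on critical point processes and their statistics}\label{sec:back}

\subsection{Gaussian fields and critical points}

Throughout, $X$ is a non-zero centered stationary Gaussian field on $\R^d$, $d\ge1$, with $C^2$ paths and with a spectral density $f$, so that its covariance is $c(t)=\int e^{\ii\xi\cdot t}f(\xi)\dd\xi$. We write $X'$ and $X''$ for its gradient and Hessian, and $\iota(M)$ for the number of negative eigenvalues of a symmetric matrix $M$. A non-zero exponential polynomial vanishes only on a null set. Hence the partial derivatives of $X$ at finitely many distinct points are jointly non-degenerate. For every $C^2$ function $h$, the field $X+h$ is a.s.\ Morse \cite[Proposition 2.1]{AAL}.

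For a non-empty $\cL\subseteq\{0,\dots,d\}$, let $\mathbf Y_\cL$ be the process of critical points with index in $\cL$. Let $\rho_\cL>0$ be its intensity and $K_\cL$ its Ripley's $K$-function. We denote by $N$ the number of all critical points in $[0,1)^d$, and set $W_n=[-n/2,n/2]^d$.

The projection on the $q$th Wiener chaos of $X$ is $\pi_q$, and $\pi_{\ge m}=\sum_{q\ge m}\pi_q$. The Euclidean norm of a vector, matrix or tensor is $|\cdot|$. Constants $C<\infty$ and $\kappa>0$ may change from line to line.

\subsection{Linear, bilinear and multilinear statistics}

Fix $R>0$ and $k\ge2$. A \emph{pattern} of order $j$ is a list $\bu=(u_1,\dots,u_j;\ell_1,\dots,\ell_j)$ of distinct points with $u_1=0$ and $|u_i|\le R$, and of indices $\ell_i\in\{0,\dots,d\}$. Let $\cU_k$ be the set of patterns of order $1\le j\le k$. It carries the measure $\mathrm d\bu$, which is Lebesgue measure in $u_2,\dots,u_j$ and counting measure in $j$ and the indices. The patterns whose points are at mutual distances at least $\eta$ form the subset $\cU_{k,\eta}$.

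We say that $\bu$ \emph{occurs at} $t$ if each $t+u_i$ is a critical point of index $\ell_i$. A \emph{kernel} is a bounded measurable function $\phi$ on $\R^d\times\cU_k$ with bounded support in the first variable. It defines the statistic
\[
\Phi(\phi)=\sum_{(t,\bu):\ \bu\text{ occurs at }t}\phi(t,\bu),
\]
which is square integrable when $\E N^{2k}<\infty$. A \emph{score} is a bounded measurable function $\psi$ on $\cU_k$. A sequence of kernels $(\phi_n)$ is \emph{admissible with limit} $\phi$ if it is uniformly bounded, $\phi_n(t,\cdot)=0$ for $t\notin W_n$, and $\phi_n(nx,\bu)\to\phi(x,\bu)$ for a.e.\ $(x,\bu)$.

The case $k=2$ contains linear and bilinear statistics, with or without edge correction, including cross statistics between different indices. The main examples are $\hat\rho_\cL=n^{-d}\#(\mathbf Y_\cL\cap W_n)$ and, for $0\le r\le R\le n/2$,
\[
S_n(r)=\sum^{\neq}_{s,t\in\mathbf Y_\cL\cap W_n}\frac{\one(|s-t|\le r)}{\mathrm{vol}\{W_n\cap(W_n+t-s)\}},
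\qquad \hat K_\cL(r)=\frac{S_n(r)}{\hat\rho_\cL^2},
\]
with $0/0=0$. Both $n^d\hat\rho_\cL$ and $n^dS_n(r)$ come from admissible sequences, and $\E S_n(r)=\rho_\cL^2K_\cL(r)$.

\subsection{Assumptions and discussion}

Let $w_0(\xi)=|\xi|^2+|\xi|^4$ and $w(\xi)=w_0(\xi)\log(e+|\xi|)$. We use the following conditions.
\begin{itemize}
\item[\cond1] $wf\in L^2(\R^d)$.
\item[\cond2] $\E N^4<\infty$.
\item[\cond3] $w_0f$ is bounded and tends to $0$ at the origin, and $\int|\xi|^{4+\varepsilon}f<\infty$ for some $\varepsilon>0$.
\end{itemize}
Without the logarithm, \cond1 would say that the derivatives of $c$ of orders two to four are square integrable. Condition \cond2 holds exactly when pair counts have a finite variance. Condition \cond3 implies \cond1. It is optional, and serves only to discard a Gaussian boundary term.

The hypotheses of \cite[Theorem 8]{CCW} imply all three conditions, after removal of an irrelevant spectral atom at the origin. Indeed, they make the derivatives of $c$ of orders one to four integrable, so that $(|\xi|+|\xi|^4)f$ is bounded, and they give $\int|\xi|^{10}f<\infty$. Condition \cond2 follows from \cite[Theorem 1.2]{GS}: if a Gaussian field has $C^{p+1}$ paths and a non-degenerate $p$-jet at each point, then $\E N^p<\infty$.

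We call $X$ \emph{regular} in the following two cases.
\begin{itemize}
\item $X$ is a Mat\'ern field with $\nu>2$, that is, $f(\xi)=a(b+|\xi|^2)^{-\nu-d/2}$ with $a,b>0$. These are all the Mat\'ern fields with $C^2$ paths, and they satisfy \cond3.
\item $|\xi|^mf\in L^2$ for every $m\ge2$. Such fields are smooth. Examples are the Bargmann--Fock field, which satisfies \cond3, and the fields with $c(t)=(1+|t|^2)^{-\beta/2}$ and $\beta>\max(0,d/2-2)$.
\end{itemize}
Regular fields satisfy \cond1. They satisfy \cond2 by the following auxiliary fact, proved in Appendix~\ref{app:mom}.

\begin{proposition}\label{prop:mom}
If $X$ is regular, then $\E N^p<\infty$ for every $p$.
\end{proposition}

\section{Asymptotics for pair statistics and their extensions}\label{sec:main}

\subsection{Asymptotic normality}

\begin{theorem}\label{thm:clt}
Assume either that $k=2$ and \cond1--\cond2 hold, or that $k$ is arbitrary and $X$ is regular. For every score $\psi$ the limit
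\[
\cV(\psi)=\lim_{n\to\infty}n^{-d}\|\pi_{\ge2}\Phi(\one_{W_n}\psi)\|_2^2
\]
exists and is finite. Let $(\phi_n)$ be admissible with limit $\phi$. Put $\Phi_n=\Phi(\phi_n)$ and $v=\int_{W_1}\cV\{\phi(x,\cdot)\}\dd x$.

\noindent(i) $n^{-d/2}(\Phi_n-\E\Phi_n-\pi_1\Phi_n)$ converges in distribution to $\mathcal N(0,v)$, and its variance tends to $v$.

\noindent(ii) If $v>0$, then $(\Phi_n-\E\Phi_n)/\sqrt{\Var\,\Phi_n}$ converges in distribution to $\mathcal N(0,1)$.

\noindent(iii) We have $\Var(\pi_1\Phi_n)=o(n^d)$, so that $\pi_1\Phi_n$ can be omitted in (i), in each of the following cases: $\phi_n$ is unchanged when all indices $\ell_i$ are replaced by $d-\ell_i$; $k=2$ and \cond3 holds; $X$ is a Mat\'ern or Bargmann--Fock field.
\end{theorem}

The proof is in Appendix~\ref{app:clt}. Admissible sequences form a vector space, so joint convergence in (i) follows by the Cram\'er--Wold device.

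\subsection{Positivity of the limiting variance}

A score $\psi$ can be read as a family of translation invariant functions $\psi_j$ of $j$ distinct points with indices, equal to zero when some point is farther than $R$ from the first. Let $\tilde\psi_j$ be the sum of $\psi_j$ over the $j!$ orderings of these indexed points. We call $\psi$ \emph{trivial} if $\tilde\psi_j=0$ a.e.\ for every $j\ge2$ and $\psi_1(\ell)=a(-1)^\ell$ for some $a\in\R$.

\begin{theorem}\label{thm:pos}
Under the assumptions of Theorem~\ref{thm:clt}, suppose that $k=2$ or $d\ge2$. Then $\cV(\psi)=0$ if and only if $\psi$ is trivial. In particular $\cV(\psi)>0$ whenever some $\tilde\psi_j$ with $j\ge2$ is not a.e.\ zero.
\end{theorem}

The proof is in Appendix~\ref{app:pos}. The density $f$ may vanish near the origin or have compact support. The degeneracy of the alternating count appears in \cite{ADD}. The case $d=1$, $k\ge3$ has to be excluded, because maxima and minima alternate on the line and this creates identities among triples.

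\subsection{The standard Ripley's \texorpdfstring{$K$}{K}-function}

\begin{theorem}\label{thm:K}
Assume \cond1--\cond2. Assume also that $d\le3$, or that $\cL$ is invariant under $\ell\mapsto d-\ell$, or that \cond3 holds. Let
\[
\zeta_n=n^{d/2}\big(\hat\rho_\cL-\rho_\cL,\ \hat K_\cL(\cdot)-K_\cL(\cdot)\big).
\]
(i) For $0<r_1<\dots<r_m\le R$, the vector
\[
n^{d/2}\big\{\hat\rho_\cL-\rho_\cL,\ \hat K_\cL(r_1)-K_\cL(r_1),\ \dots,\ \hat K_\cL(r_m)-K_\cL(r_m)\big\}
\]
converges in distribution to a centered Gaussian vector with positive definite covariance matrix.

\noindent(ii) For every $1\le p<\infty$, $\zeta_n$ converges in distribution in $\R\times L^p[0,R]$ to a centered Gaussian limit.

\noindent(iii) If $X$ is regular, the limit has continuous paths and the convergence holds in $\R\times D[0,R]$, where $D[0,R]$ is the Skorokhod space.
\end{theorem}

The proof is in Appendix~\ref{app:K}. All three parts apply to every Mat\'ern field with $\nu>2$, for all $d$ and $\cL$.

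\subsection{Optimality of the spectral condition}

\begin{theorem}\label{thm:sharp}
(i) Assume \cond2. Then $w_0f\in L^2$ if and only if $\|\pi_{\ge2}\Phi(\one_{W_n}\psi)\|_2^2=O(n^d)$ for all $0<\eta<R$ and all scores $\psi$ supported in $\cU_{2,\eta}$.

\noindent(ii) Let $d=1$ and let $\tilde w\ge0$ be measurable with $\tilde w=o(w)$ at infinity. There are a smooth process satisfying \cond2 and $\tilde wf\in L^2$, and a score $\psi$ on $\cU_2$, such that $n^{-1}\|\pi_2\Phi(\one_{W_n}\psi)\|_2^2\to\infty$.
\end{theorem}

The proof is in Appendix~\ref{app:sharp}. Thus $w_0$ is the exact weight when close pairs are discarded, and keeping them costs a full logarithm in general.

\section{Conclusion and perspectives}\label{sec:concl}

For fields with a spectral density, pair statistics of critical points can be used without a cutoff, and their limiting covariance is non-degenerate. Three questions are not settled here. First, we prove uniform convergence of $\hat K_\cL$ only for regular fields. Second, we do not know the optimal spectral condition for $k\ge3$. Third, the random wave model has no spectral density and is outside our results, as it is outside the limit theorems of \cite{CCW}.

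\appendix

\section{Kac--Rice densities and chaos expansion}\label{app:KR}

Let $g_\ell(M)=|\det M|\,\one\{\iota(M)=\ell\}$. For $h\in C^2$, let $\Phi^h(\phi)$ be the statistic computed from $\tilde X=X+h$. The weighted Kac--Rice formula \cite[Theorems 6.2--6.4]{AW} gives, for $\phi\ge0$,
\begin{equation}\label{eq:KR}
\begin{gathered}
\E\Phi^h(\phi)=\iint\phi(t,\bu)\rho(t,\bu;h)\dd t\dd\bu,\\
\rho(t,\bu;h)=p(0)\,\E\Big[\prod_ig_{\ell_i}\{\tilde X''(t+u_i)\}\ \Big|\ \tilde X'(t+u_i)=0\text{ for all }i\Big],
\end{gathered}
\end{equation}
where $p$ is the density of the conditioning vector. Put $\rho(\bu)=\rho(0,\bu;0)$, and let $\brho(\bu)$ be its sum over all choices of the indices. Then $\int_{\cU_k}\brho<\infty$ if $\E N^k<\infty$.

Norms on a finite-dimensional space are equivalent. So, for a polynomial $P$ of degree at most $m$ in a bounded number of variables and the standard Gaussian measure $\gamma$,
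\begin{equation}\label{eq:poly}
|P(x)|\le C(1+|x|)^m\|P\|_{L^1(\gamma)}.
\end{equation}

Let $J_\bu h$ be the vector of the distinct first and second partial derivatives of $h$ at the points of $\bu$. With $\Sigma_\bu=\Var(J_\bu X)$, define
\[
z_\bu(h)=\Sigma_\bu^{-1/2}J_\bu h,\qquad Z_\bu(t)=z_\bu\{X(t+\cdot)\},\qquad \Gamma_{\bu\bv}(t)=\E\{Z_\bu(t)Z_\bv(0)^\top\}.
\]
The \emph{symbol} of a linear functional of $X$ is its value on $t\mapsto e^{\ii\xi\cdot t}$. It is marked by a hat, as in $\hat Z_\bu(\xi)=z_\bu(e^{\ii\xi\cdot})$. The next lemma uses divided differences, a usual tool near the diagonal \cite{GS,AGLS}. We apply them only to exponentials, so no smoothness of $X$ is needed.

\begin{lemma}\label{lem:symbol}
For all $\bu\in\cU_k$ and $\xi\in\mathbb C^d$, $|\hat Z_\bu(\xi)|\le C|\xi|(1+|\xi|)^{3kd}e^{C|\mathrm{Im}\,\xi|}$.
\end{lemma}

\begin{proof}
Let $\bu$ have order $j$. For $m\le d$, list the $m$th coordinates of $u_1,\dots,u_j$, each three times. For $0\le a<3j$, let $e_{m,a}(\xi_m)$ be the divided difference of $s\mapsto e^{\ii s\xi_m}$ at the first $a+1$ nodes of this list. By the Hermite--Genocchi formula, it equals $(\ii\xi_m)^a/a!$ times an average of $e^{\ii s\xi_m}$ over $|s|\le R$. It is continuous in the nodes, even when they coincide, and vanishes to order exactly $a$ at $0$.

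The $(3j)^d$ entire functions $\prod_me_{m,a_m}(\xi_m)$ are therefore linearly independent for every choice of nodes. Fix a ball $B$ with $\int_Bf>0$. By compactness, their Gram matrix in $L^2(\one_Bf)$ is bounded below uniformly in $\bu$. By Newton's interpolation formula, each coordinate of $\hat Z_\bu$ lies in their span. It has norm one in $L^2(f)$, so its coefficients are bounded. The factor $|\xi|$ comes from $\hat Z_\bu(0)=0$ and the Schwarz lemma.
\end{proof}

Let $E_\bu$ be the space of vectors $x$ for which the gradient coordinates of $\Sigma_\bu^{1/2}x$ vanish.

\begin{lemma}\label{lem:entire}
We have $\rho(t,\bu;h)=\cR_\bu[z_\bu\{h(t+\cdot)\}]$ for an entire function
\[
\cR_\bu(y)=\sum_{q\ge0}\frac{\langle T_q(\bu),y^{\otimes q}\rangle}{q!},
\]
where the $T_q(\bu)$ are real symmetric tensors. Uniformly in $\bu\in\cU_k$ and in real $y$,
\begin{equation}\label{eq:T}
|T_q(\bu)|\le C^q\sqrt{q!}\,\brho(\bu),\qquad \cR_\bu(y)\le C\brho(\bu)(1+|y|)^{kd}e^{-\mathrm{dist}(y,E_\bu)^2/2}.
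\end{equation}
\end{lemma}

\begin{proof}
Given that the gradients vanish, $Z_\bu(0)$ has the standard Gaussian law $\gamma$ on $E_\bu$, as also observed in \cite{CCW}. Shifting $Z_\bu(0)$ by $y$ multiplies its density by $e^{x\cdot y-y\cdot y/2}$. Hence the representation holds with
\[
\cR_\bu(y)=\int_{E_\bu}F(x)e^{x\cdot y-y\cdot y/2}\,\gamma(\mathrm dx).
\]
Here $0\le F\le|P|$, where $P$ is a constant times a product of determinants and $\|P\|_{L^1(\gamma)}=\brho(\bu)$. By \eqref{eq:poly}, $F(x)\le C\brho(\bu)(1+|x|)^{kd}$. Translating $x$ by the projection of $y$ on $E_\bu$ gives the second bound.

For complex $y$ we get $|\cR_\bu(y)|\le C\brho(\bu)e^{2|y|^2}$. Cauchy's estimate at radius $\sqrt q$ then gives $|\langle T_q,y^{\otimes q}\rangle|\le C\brho(\bu)e^{2q}\sqrt{q!}$ for $|y|=1$. Polarization costs a factor $q^q/q!\le e^q$, and $T_q$ has at most $C^q$ entries. This proves the first bound.
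\end{proof}

The chaos components are read off from the derivatives of the mean, as in Stroock's formula.

\begin{lemma}\label{lem:chaos}
If $\E N^{2k}<\infty$, then for every kernel $\phi$ and $q\ge0$,
\[
\pi_q\Phi(\phi)=\frac1{q!}\iint\phi(t,\bu)\,\langle T_q(\bu),{:}Z_\bu(t)^{\otimes q}{:}\rangle\dd t\dd\bu,
\]
where colons denote the Wick product. Consequently $\E\{\pi_q\Phi(\phi)\,\pi_q\Phi(\phi')\}$ is the integral of $\phi(t,\bu)\phi'(s,\bv)C_q(\bu,\bv,t-s)$, where
\begin{equation}\label{eq:Cq}
C_q(\bu,\bv,t)=\frac{\langle T_q(\bu),\Gamma_{\bu\bv}(t)^{\otimes q}T_q(\bv)\rangle}{q!},\qquad |C_q(\bu,\bv,t)|\le\brho(\bu)\brho(\bv)\{C_0|\Gamma_{\bu\bv}(t)|\}^q.
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be in the first chaos and $h(t)=\E\{UX(t)\}$, which is a $C^2$ function. The Cameron--Martin formula and \eqref{eq:KR} give
\[
\E\{\Phi(\phi)e^{\lambda U-\lambda^2\E U^2/2}\}=\E\Phi^{\lambda h}(\phi)=\iint\phi(t,\bu)\,\cR_\bu[\lambda\E\{UZ_\bu(t)\}]\dd t\dd\bu.
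\]
By \eqref{eq:T} we may compare coefficients of $\lambda^q$. This shows that both sides of the claimed formula have the same inner product with ${:}U^q{:}$. These variables span a dense subspace of the $q$th chaos.
\end{proof}

We call a set $D\subseteq\cU_k$ \emph{tame} if
\[
\lim_{|t|\to\infty}\sup_{\bu,\bv\in D}|\Gamma_{\bu\bv}(t)|=0\qquad\text{and}\qquad\sup_{\bu,\bv\in D}\int|\Gamma_{\bu\bv}(t)|^2\dd t<\infty.
\]

\begin{lemma}\label{lem:tame}
If $w_0f\in L^2$, every $\cU_{k,\eta}$ is tame. If $X$ is regular, $\cU_k$ is tame. For Mat\'ern fields, $|\Gamma_{\bu\bv}(t)|\le Ce^{-\kappa|t|}$ uniformly on $\cU_k$.
\end{lemma}

\begin{proof}
On the compact set $\cU_{k,\eta}$ we have $|\hat Z_\bu|^2\le C_\eta w_0$. In this case, and by Lemma~\ref{lem:symbol} in the smooth regular case, $|\hat Z_\bu|^2f$ is dominated by one function in $L^1\cap L^2$. Since $\Gamma_{\bu\bv}$ is the Fourier transform of $\hat Z_\bu\hat Z_\bv^*f$, Plancherel's theorem gives the $L^2$ bound. By Montel's theorem and dominated convergence, the functions $\hat Z_\bu\hat Z_\bv^*f$ form a relatively compact subset of $L^1$. So the Riemann--Lebesgue lemma holds uniformly.

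In the Mat\'ern case let $s=\nu+d/2$ and $m=\lceil s\rceil$. A coordinate of $z_\bu$ is a distribution supported in $\{|t|\le R\}$ with bounded $H^{-s}$ norm. It is thus uniformly bounded on $C^m\{B(0,R+1)\}$. Applying this in both variables, $|\Gamma_{\bu\bv}(t)|\le C\|c\|_{C^{2m}\{B(t,2R+2)\}}$ for $|t|>2R+3$. The Mat\'ern covariance and its derivatives decay exponentially away from $0$, and $\Gamma_{\bu\bv}$ is bounded.
\end{proof}

\section{Close pairs}\label{app:close}

The set $\cU_2$ is not known to be tame under \cond1, so close pairs need another argument. Let $u\ne0$ and $r=|u|$. We use orthonormal coordinates, chosen measurably in $u$, in which $u=re_1$. Put
\[
A_u=\big(X'(0),\,V\big),\qquad V=\frac{X'(u)-X'(0)}r=\int_0^1X''(su)e_1\dd s.
\]
For $i=0,1$, let $M^i$ be the symmetric matrix with first column $X''(iu)e_1-V$ and with entries $M^i_{ab}=X''_{ab}(iu)$ for $a,b\ge2$. On $\{A_u=0\}$ we have $M^i=X''(iu)$. For both values of $i$, the symbol of $M^i_{1a}$ has modulus $|\xi_1\xi_a|\chi(r\xi_1)$, where
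\[
\chi(x)=\Big|1-\frac{e^{\ii x}-1}{\ii x}\Big|\le2\min(1,|x|).
\]
Define
\[
\sigma_u^2=\Var M^i_{11}=\int\xi_1^4\chi(r\xi_1)^2f(\xi)\dd\xi,\qquad D_u=\mathrm{diag}(\sigma_u^{-1/2},1,\dots,1),
\]
\[
\check B^i=D_uM^iD_u,\qquad B^i_u=\check B^i-\E(\check B^i\mid A_u),\qquad B_u=(B^0_u,B^1_u),\qquad G_u=(A_u,B_u).
\]
The vector $G_u$ is a linear function of the first two derivatives of $X$ at $0$ and $u$, and $B_u$ is independent of $A_u$. We write $A_u(h)$ and $B_u(h)$ for the same linear functions applied to $h$.

\begin{lemma}\label{lem:norm}
There is $0<r_0\le\min(1,R)$ such that the following hold uniformly for $0<r\le r_0$.

\noindent(i) $\Var A_u\ge\kappa I$, $\Var\,G_u\le CI$, and $|\hat G_u(\xi)|^2\le C\{w_0(\xi)+\sigma_u^{-2}|\xi|^4\min(1,r|\xi|)^2\}$.

\noindent(ii) For $i=0,1$ there is a linear form $\Lambda^i_u$ of norm at most $C$ such that $\zeta=\Lambda^i_u(B^i_u)$ satisfies $\Var\,\zeta\ge1$ and $|\E(\zeta B^i_u)-I|\le1/8$.
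\end{lemma}

\begin{proof}
As $r\to0$, $V-X''(0)e_1\to0$ in $L^2$, uniformly in the coordinate frame. For $a\ge2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:off}
\Var\check B^i_{1a}=\sigma_u^{-1}\int\xi_1^2\xi_a^2\chi(r\xi_1)^2f\le\Big\{\int\xi_a^4\chi(r\xi_1)^2f\Big\}^{1/2}\longrightarrow0,
\end{equation}
also uniformly. So the regression coefficients on $A_u$ are bounded, and (i) follows.

We claim that the covariance of $(A_u,\check B^i_{11},(\check B^i_{ab})_{2\le a\le b})$ is bounded below for small $r$. If not, take a sequence $r\to0$, with converging frames, along which its least eigenvalue tends to $0$. The coordinates other than $\check B^i_{11}$ converge in $L^2$ to those of $(X'(0),X''(0))$, which are linearly independent. So a subsequence of the unit vectors $\check B^i_{11}$ converges in $L^2$ to a linear combination of the latter. Along a further subsequence, the symbols converge a.e.\ on $\{f>0\}$ to a non-zero polynomial of degree at most two. But for fixed $\xi$ the symbol is $\pm\frac\ii2(r/\sigma_u)\xi_1^3\{1+o(1)\}$. The limit is therefore a multiple of $\xi_1^3$, a contradiction.

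Thus the two diagonal blocks of $B^i_u$, of sizes $1$ and $d-1$, have a joint covariance that is bounded below. We can choose a bounded linear form in these blocks for which the diagonal blocks of $\E(\zeta B^i_u)$ are identity matrices. The remaining entries tend to $0$ by \eqref{eq:off}. Finally, $\Var\,\zeta\ge1$ because $\Var(B^i_u)_{11}\le1$.
\end{proof}

The law of $B_u$ may degenerate as $r\to0$. However, (ii) provides a Gaussian direction that moves all eigenvalues of $B^i_u$ at once. This is the mechanism of Wegner's estimate \cite{Weg}.

\begin{lemma}\label{lem:wegner}
There is $\delta_0>0$ with the following property. Let $0<|u|,|v|\le r_0$ and $\Sigma_0=\mathrm{diag}(\Var B_u,\Var B_v)$. Let $(B,\tilde B)$ be a centered Gaussian vector whose covariance is within $\delta_0$ of $\Sigma_0$. For $i,j\in\{0,1\}$, let $\mathcal E$ and $\tilde{\mathcal E}$ be the events that $B^i$, respectively $\tilde B^j$, has an eigenvalue in $[-\varepsilon,\varepsilon]$. With $\Omega=(1+|B|+|\tilde B|)^{4d}$,
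\[
\E(\Omega\one_{\mathcal E})+\E(\Omega\one_{\tilde{\mathcal E}})\le C\varepsilon,\qquad\E(\Omega\one_{\mathcal E\cap\tilde{\mathcal E}})\le C\varepsilon^2.
\]
\end{lemma}

\begin{proof}
Let $\zeta=\Lambda^i_u(B^i)$ and $\tilde\zeta=\Lambda^j_v(\tilde B^j)$. For small $\delta_0$ their covariance matrix $S$ lies between $I/2$ and $CI$. Put $(\alpha,\tilde\alpha)=(\zeta,\tilde\zeta)S^{-1}$. Gaussian regression gives
\[
(B,\tilde B)=\alpha\,\E\{\zeta(B,\tilde B)\}+\tilde\alpha\,\E\{\tilde\zeta(B,\tilde B)\}+B^*,
\]
where $B^*$ is independent of $(\alpha,\tilde\alpha)$ and has bounded covariance.

Fix $B^*$ and change $(\alpha,\tilde\alpha)$ by $(a,\tilde a)$. Then $B^i$ changes by $aI$ and $\tilde B^j$ by $\tilde aI$, up to errors of norm at most $\frac12\max(|a|,|\tilde a|)$. Choose one ordered eigenvalue of each matrix. By Weyl's inequality, one of the two changes by at least $\frac12\max(|a|,|\tilde a|)$. So the set of $(\alpha,\tilde\alpha)$ where both lie in $[-\varepsilon,\varepsilon]$ has area at most $16\varepsilon^2$. Likewise, for fixed $\tilde\alpha$, the first lies in $[-\varepsilon,\varepsilon]$ for a set of $\alpha$ of length at most $4\varepsilon$, and symmetrically for the second.

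The product of $\Omega$ and the density of $(\alpha,\tilde\alpha)$ is at most $C(1+|B^*|)^{4d}e^{-\kappa(\alpha^2+\tilde\alpha^2)}$. Integrating and summing over the choices of eigenvalues proves the lemma.
\end{proof}

A pattern $\bu=(0,u;\ell,\ell')$ with $|u|\le r_0$ is called a \emph{close pair}. For any pattern, let $b_\bu(\xi)=\langle T_1(\bu),\hat Z_\bu(\xi)\rangle$. Let $\Delta_{uv}(t)$ be the cross-covariance of $G_u\{X(t+\cdot)\}$ and $G_v$. Let $\rho(\bu,\bv,t)$ be the four-point Kac--Rice density for $\bu$ occurring at $t$ and $\bv$ at $0$.

\begin{lemma}\label{lem:close}
Uniformly over close pairs, $\brho(\bu)\asymp\sigma_u^2|u|^{-d}$ and $|b_\bu|\le C\brho(\bu)|\hat G_u|$. If $\E N^2<\infty$, then
\begin{equation}\label{eq:weight}
\int_{\rm close}\brho(\bu)|\hat G_u(\xi)|^2\dd\bu\le Cw(\xi).
\end{equation}
There is $L$ such that, for all close pairs $\bu,\bv$ and all $|t|\ge L$,
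\begin{equation}\label{eq:far}
|\rho(\bu,\bv,t)-\rho(\bu)\rho(\bv)-C_1(\bu,\bv,t)|\le C\brho(\bu)\brho(\bv)|\Delta_{uv}(t)|^2.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: one pair.} Let $F_\bu(B)=g_\ell(B^0)g_{\ell'}(B^1)$. Let $p_u$ be the density of $A_u$, and $\theta_u=r^{-d}\sigma_u^2p_u(0)$. Congruence by $D_u$ preserves the index and divides the determinant by $\sigma_u$. Hence
\begin{equation}\label{eq:pair}
\rho(0,\bu;h)=r^{-d}\sigma_u^2\,p_u\{A_u(h)\}\,\E F_\bu\{B_u+B_u(h)\}.
\end{equation}
In particular $\brho(\bu)=\theta_u\E|\det B^0_u\det B^1_u|$. This expectation is bounded above by Lemma~\ref{lem:norm} and below by Lemma~\ref{lem:wegner}. So $\brho(\bu)\asymp\theta_u\asymp\sigma_u^2r^{-d}$. By Lemma~\ref{lem:norm}(i), the left side of \eqref{eq:weight} is then at most
\[
Cw_0(\xi)+C|\xi|^4\int_0^1\min(1,r|\xi|)^2\,\frac{\mathrm dr}r\le Cw(\xi).
\]

The function $g_\ell$ is continuous, and equals $0$ or $\pm\det$ near each invertible matrix. Along any segment it is piecewise polynomial, so it is locally Lipschitz with constant $C(1+|M|)^{d-1}$. The matrices $B^i_u$ are a.s.\ invertible and $p_u$ is even. Differentiating \eqref{eq:pair} at $h=0$ therefore gives
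\begin{equation}\label{eq:first}
\langle T_1(\bu),z_\bu(h)\rangle=\theta_u\langle\E\nabla F_\bu(B_u),B_u(h)\rangle.
\end{equation}
This proves the bound on $b_\bu$.

\emph{Step 2: reduction of \eqref{eq:far}.} Write $(A,B)=G_u\{X(t+\cdot)\}$, $(\tilde A,\tilde B)=G_v$ and $\delta=|\Delta_{uv}(t)|$. The covariances between $A$ and $\tilde A$ are averages of derivatives of $c$ of order at most four near $t$. They tend to $0$ uniformly as $|t|\to\infty$. So $\Var(A,\tilde A)\ge\kappa I$ for $|t|\ge L$. Each of the three terms on the left of \eqref{eq:far} is then $O(\theta_u\theta_v)$, and we may assume that $\delta$ is small.

Let $\Sigma_0$ be as in Lemma~\ref{lem:wegner}, let $\Sigma_1=\Var(B,\tilde B)$, and let $\Sigma_2$ be the conditional covariance of $(B,\tilde B)$ given $(A,\tilde A)$. Since $B$ is independent of $A$ and $\tilde B$ of $\tilde A$,
\[
|\Sigma_1-\Sigma_0|\le C\delta,\qquad|\Sigma_2-\Sigma_1|\le C\delta^2,\qquad\frac{\det\Var(A,\tilde A)}{\det\Var A\ \det\Var\tilde A}=1+O(\delta^2).
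\]
Let $\Psi(\Sigma)$ be the mean of $F_\bu(B)F_\bv(\tilde B)$ under the centered Gaussian law with covariance $\Sigma$. Then
\[
\rho(\bu,\bv,t)=\theta_u\theta_v\{1+O(\delta^2)\}\Psi(\Sigma_2),\qquad\rho(\bu)\rho(\bv)=\theta_u\theta_v\Psi(\Sigma_0).
\]

\emph{Step 3: interpolation.} Mollify each $g_\ell$ at scale $\varepsilon\le1$, and define $F^\varepsilon_\bu$ and $\Psi^\varepsilon$ accordingly. The function $g^\varepsilon_\ell$ and its gradient are bounded by $C(1+|M|)^d$, and
\[
|\nabla^2g^\varepsilon_\ell(M)|\le C(1+|M|)^d\big\{1+\varepsilon^{-1}\one(M\text{ has an eigenvalue in }[-2\varepsilon,2\varepsilon])\big\}.
\]
Consider a derivative of $F^\varepsilon_\bu(B)F^\varepsilon_\bv(\tilde B)$ of order at most two in $B$ and at most two in $\tilde B$. By Lemma~\ref{lem:wegner}, its mean is bounded uniformly in $\varepsilon$, for all covariances within $\delta_0$ of $\Sigma_0$.

Along a segment $\Sigma+s\dot\Sigma$ of possibly singular covariances, the Gaussian interpolation formula reads $\frac{\mathrm d}{\mathrm ds}\E H=\frac12\sum_{a,b}\dot\Sigma_{ab}\,\E\,\partial_a\partial_bH$. Applied once, it gives $\Psi^\varepsilon(\Sigma_2)=\Psi^\varepsilon(\Sigma_1)+O(\delta^2)$. The matrix $\Sigma_1-\Sigma_0$ has only off-diagonal blocks. So on the segment from $\Sigma_0$ to $\Sigma_1$, each differentiation in $s$ takes one derivative in $B$ and one in $\tilde B$. Applying the formula twice gives
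\[
\Psi^\varepsilon(\Sigma_1)=\Psi^\varepsilon(\Sigma_0)+\E\big\{\langle\E\nabla F^\varepsilon_\bu(B),B\rangle\,\langle\E\nabla F^\varepsilon_\bv(\tilde B),\tilde B\rangle\big\}+O(\delta^2).
\]
Let $\varepsilon\to0$. By \eqref{eq:first}, the middle term tends to $C_1(\bu,\bv,t)/(\theta_u\theta_v)$. This proves \eqref{eq:far}.
\end{proof}

\section{Proof of Theorem~\ref{thm:clt}}\label{app:clt}

The main step is the following variance inequality. After it, the proof follows the chaos method of \cite{EL,CCW}.

\begin{proposition}\label{prop:var}
Under the assumptions of Theorem~\ref{thm:clt}, there is a finite measure $\mu\ll\mathrm d\bu$ on $\cU_k$ such that, for every kernel $\phi$,
\[
\|\pi_{\ge2}\Phi(\phi)\|_2^2\le\iint\phi(t,\bu)^2\dd t\,\mu(\mathrm d\bu).
\]
For kernels supported in a given tame set, it suffices to assume $\E N^{2k}<\infty$.
\end{proposition}

\begin{proof}
For $a\in\mathbb Z^d$, let $\phi^a$ be the restriction of $\phi$ to $t\in Q_a=a+[0,1)^d$. Let $M(t)$ be the number of occurrences $(s,\bv)$ with $|s-t|\le\sqrt d$. By the Cauchy--Schwarz inequality and stationarity,
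\begin{equation}\label{eq:near}
\sum_a\E\Phi(\phi^a)^2\le\E\sum_{(t,\bu):\ \bu\text{ occurs at }t}\phi(t,\bu)^2M(t)=\iint\phi^2\dd t\,\mu_0(\mathrm d\bu)
\end{equation}
for a measure $\mu_0$. It is finite because $\E N^{2k}<\infty$, and absolutely continuous by \eqref{eq:KR}.

Suppose that $\phi$ is supported in a tame set $D$. Choose $L$ so that $C_0|\Gamma_{\bu\bv}(t-s)|\le\frac12$ whenever $\bu,\bv\in D$, $t\in Q_a$, $s\in Q_b$ and $|a-b|\ge L$. Expand the squared norm of $\sum_a\pi_{\ge m}\Phi(\phi^a)$, with $m\ge2$. For $|a-b|<L$ we use the Cauchy--Schwarz inequality. For $|a-b|\ge L$, \eqref{eq:Cq} gives $\sum_{q\ge m}|C_q|\le C2^{-m}\brho(\bu)\brho(\bv)|\Gamma_{\bu\bv}|^2$, and we use $2|\phi(t,\bu)\phi(s,\bv)|\le\phi(t,\bu)^2+\phi(s,\bv)^2$. We obtain
\begin{equation}\label{eq:tail}
\|\pi_{\ge m}\Phi(\phi)\|_2^2\le C\sum_a\|\pi_{\ge m}\Phi(\phi^a)\|_2^2+C2^{-m}\iint\phi^2\brho\dd t\dd\bu.
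\end{equation}
With $m=2$ and \eqref{eq:near}, this settles the tame case, and hence the regular case.

Now let $k=2$ and assume \cond1--\cond2. Since $\cU_{2,r_0}$ is tame, we may suppose that $\phi$ is supported on close pairs. Neighbouring cubes are again handled by \eqref{eq:near}. For distant cubes we use the four-point Kac--Rice formula and Lemma~\ref{lem:chaos}. They show that $\E\{\pi_{\ge2}\Phi(\phi^a)\,\pi_{\ge2}\Phi(\phi^b)\}$ is the integral of $\phi^a(t,\bu)\phi^b(s,\bv)$ against the difference bounded in \eqref{eq:far}, taken at $t-s$. The sum of these terms is therefore at most
\[
C\iint\phi(t,\bu)^2\brho(\bu)H(u)\dd t\dd\bu,\qquad H(u)=\int_{\rm close}\brho(\bv)\int|\Delta_{uv}(t)|^2\dd t\dd\bv.
\]
By Plancherel's theorem, $\int|\Delta_{uv}|^2=(2\pi)^d\int|\hat G_u|^2|\hat G_v|^2f^2$. Applying \eqref{eq:weight} twice gives $\int_{\rm close}\brho H\dd\bu\le C\int w^2f^2<\infty$.
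\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
\emph{Step 1: simple kernels.} Let $\phi(x,\bu)=\sum_i\one_{P_i}(x)\psi^i(\bu)$ be a finite sum, with disjoint boxes $P_i\subseteq W_1$ and scores $\psi^i$ supported in some $\cU_{k,\eta}$. Take $\phi_n(t,\bu)=\phi(\lfloor t\rfloor/n,\bu)$. Each non-zero $\Phi(\phi_n^a)$ is a translate of one of finitely many square integrable variables. So \eqref{eq:tail} gives
\begin{equation}\label{eq:tail2}
\lim_{m\to\infty}\sup_nn^{-d}\|\pi_{\ge m}\Phi_n\|_2^2=0.
\end{equation}
Fix $q\ge2$. By \eqref{eq:Cq}, $C_q$ is integrable on $\cU_{k,\eta}^2\times\R^d$. By dominated convergence,
\[
n^{-d}\|\pi_q\Phi_n\|_2^2\to\int\cV_q\{\phi(x,\cdot)\}\dd x,\qquad\cV_q(\psi)=\iiint\psi(\bu)\psi(\bv)C_q(\bu,\bv,t)\dd t\dd\bu\dd\bv.
\]

Write $n^{-d/2}\pi_q\Phi_n$ as a multiple Wiener--It\^o integral. By Lemma~\ref{lem:chaos}, the squared norm of each contraction of order $1,\dots,q-1$ of its kernel is at most
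\[
C\int_{\cU_{k,\eta}^4}\prod_{i=1}^4\brho(\bu_i)\ \Big\{n^{-2d}\int_{W_{n+2}^4}\prod_{i=1}^4\gamma_i(t_i-t_{i+1})\dd t_1\cdots\mathrm dt_4\Big\}\dd\bu_1\cdots\mathrm d\bu_4,
\]
where $\gamma_i=|\Gamma_{\bu_i\bu_{i+1}}|$ and indices are taken modulo $4$. The Cauchy--Schwarz inequality, with opposite edges grouped, bounds the braces by $C\prod_i\|\gamma_i\|_2$. For bounded compactly supported functions $\gamma_i$ the braces are $O(n^{-d})$. By density they tend to $0$ for all $\gamma_i\in L^2$. The contractions thus tend to $0$ by dominated convergence.

By the fourth moment theorem \cite{NP,PT}, multiple integrals of distinct fixed orders, with converging variances and vanishing contractions, converge jointly to independent Gaussian variables. Let $(U_n)$ be any sequence of unit vectors of the first chaos. Together with \eqref{eq:tail2}, we get
\begin{equation}\label{eq:joint}
(U_n,\ n^{-d/2}\pi_{\ge2}\Phi_n)\xrightarrow{\ \mathcal D\ }\mathcal N(0,1)\otimes\mathcal N(0,v)
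\end{equation}
with convergence of variances, where $v=\int\sum_{q\ge2}\cV_q\{\phi(x,\cdot)\}\dd x$.

\emph{Step 2: admissible sequences.} Simple kernels are dense in $L^2(W_1\times\cU_k,\mathrm dx\otimes\mu)$. For an admissible sequence, $\phi_n(n\,\cdot,\cdot)\to\phi$ in this space. By Proposition~\ref{prop:var}, $n^{-d/2}\pi_{\ge2}\Phi_n$ is therefore asymptotically as close as we wish in $L^2$ to a sequence from Step 1.

Applied to $\one_{W_n}\psi$, this shows that $\cV(\psi)$ exists. It also shows that $\cV^{1/2}$ is a seminorm bounded by the norm of $L^2(\mu)$, and that $\cV=\sum_{q\ge2}\cV_q$ for scores supported in $\cU_{k,\eta}$. Hence \eqref{eq:joint} and the convergence of variances extend to all admissible sequences. This is (i). For (ii), choose $U_n$ so that $\pi_1\Phi_n$ is a multiple of $U_n$. Then apply \eqref{eq:joint} along subsequences on which $\Var(\pi_1\Phi_n)/\Var\,\Phi_n$ converges.

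\emph{Step 3: the first chaos.} In the first case of (iii), $\Phi_n$ is an even functional of $X$, so $\pi_1\Phi_n=0$. In general, let $\hat\varphi_n(\cdot,\bu)$ be the Fourier transform of $x\mapsto\phi_n(nx,\bu)$. Lemma~\ref{lem:chaos} and Minkowski's inequality give
\begin{equation}\label{eq:eps}
n^{-d/2}\|\pi_1\Phi_n\|_2\le\int\Big\{\int|\hat\varphi_n(\xi,\bu)|^2\,(|b_\bu|^2f)(\xi/n)\dd\xi\Big\}^{1/2}\dd\bu.
\end{equation}
For a.e.\ $\bu$, $\hat\varphi_n(\cdot,\bu)$ converges in $L^2$. In the two remaining cases, $|b_\bu|^2f$ tends to $0$ at the origin by Lemma~\ref{lem:symbol}. So the right side tends to $0$ provided that $\int\||b_\bu|^2f\|_\infty^{1/2}\dd\bu<\infty$.

For Mat\'ern and Bargmann--Fock fields, $|\hat Z_\bu|^2f$ is uniformly bounded, by Lemmas~\ref{lem:tame} and~\ref{lem:symbol} respectively. The integrand is then at most $C\brho(\bu)$. Under \cond3 the same bound holds on $\cU_{2,r_0}$. On close pairs, Lemmas~\ref{lem:norm} and~\ref{lem:close} bound the integrand by $C\brho(\bu)/\sigma_u\le C\sigma_u|u|^{-d}$. This is integrable because $\sigma_u^2\le C|u|^{\min(\varepsilon,2)}$.
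\end{proof}

\section{Proof of Theorem~\ref{thm:pos}}\label{app:pos}

For a score $\psi$ define
\[
m_q(\xi_1,\dots,\xi_q)=\int\psi(\bu)\,\langle T_q(\bu),\hat Z_\bu(\xi_1)\otimes\dots\otimes\hat Z_\bu(\xi_q)\rangle\dd\bu.
\]
By Lemmas~\ref{lem:symbol} and~\ref{lem:entire}, $m_q$ is entire. By Lemma~\ref{lem:chaos},
\[
\|\pi_q\Phi(\one_{W_n}\psi)\|_2^2=\frac1{q!}\int|\hat\one_{W_n}(\xi_1+\dots+\xi_q)|^2\,|m_q|^2\prod_if(\xi_i)\dd\xi_i.
\]
The functions $n^{-d}|\hat\one_{W_n}|^2$ form an approximate identity of mass $(2\pi)^d$. Replace $f$ by $f_M=\min(f,M)\one(|\xi|\le M)$. For $q\ge2$, the integral of $|m_q|^2\prod f_M(\xi_i)$ over $\{\sum\xi_i=\zeta\}$ is bounded and continuous in $\zeta$. Letting $n\to\infty$ and then $M\to\infty$, we get
\begin{equation}\label{eq:lower}
\liminf_nn^{-d}\|\pi_q\Phi(\one_{W_n}\psi)\|_2^2\ge\frac{(2\pi)^d}{q!}\int_{H_q}|m_q|^2\prod_{i=1}^qf(\xi_i)\dd\xi_1\cdots\mathrm d\xi_{q-1},
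\end{equation}
where $H_q=\{\xi_1+\dots+\xi_q=0\}$. This uses only $\E N^{2k}<\infty$. For linear statistics, spectral formulae of this kind appear in \cite{Gass,ADD}, and \cite{ADD} also exploits chaoses of arbitrarily high order.

\subsection{Zero variance implies triviality}

Assume that $\cV(\psi)=0$.

\emph{Step 1: $m_q$ vanishes on $H_q$ for large $q$.} Take $M$ with $f_M\ne0$. Since $f_M$ is even, the continuous function $f_M*f_M$ is positive on a ball $B(0,\varepsilon)$. So $f_M^{*2j}>0$ on $B(0,j\varepsilon)$, and $f_M^{*q}(0)>0$ for all large $q$, even or odd. For such $q$, \eqref{eq:lower} shows that $m_q$ vanishes on a subset of $H_q$ of positive measure. By analyticity it vanishes on $H_q$.

\emph{Step 2: periodic shifts.} Let $\tau>4R$. Let $h$ be a smooth $\tau\mathbb Z^d$-periodic Morse function with no critical point on $\partial W_\tau$, and write $h(t)=\sum_\xi h_\xi e^{\ii\xi\cdot t}$. Put $\Theta(\lambda)=\E\Phi^{\lambda h}(\one_{W_\tau}\psi)$. By Lemma~\ref{lem:symbol}, the series
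\[
y(t,\bu)=z_\bu\{h(t+\cdot)\}=\sum_\xi h_\xi e^{\ii\xi\cdot t}\hat Z_\bu(\xi)
\]
converges absolutely and is uniformly bounded. By Lemma~\ref{lem:entire}, $\Theta$ is entire, and
\[
\Theta^{(q)}(0)=\tau^d\sum_{\xi_1+\dots+\xi_q=0}m_q(\xi_1,\dots,\xi_q)\,h_{\xi_1}\cdots h_{\xi_q}.
\]
By Step 1, $\Theta$ is a polynomial.

\emph{Step 3: the limit $\lambda\to\infty$.} Surround the critical points of $h$ by disjoint closed balls of a small common radius. We may assume that they avoid $\partial W_\tau$ and that $|h'(s)-h'(t)|\ge\kappa|s-t|$ on each ball.

Consider a configuration $(t+u_i)_i$ with a point outside all balls, or with two points in the same ball. A directional derivative at that point, or a difference quotient of directional derivatives at those two points, gives a linear form $\Lambda$ in the gradients with $|\Lambda h|\ge\kappa$ and $\Var(\Lambda X)\le C$. We have $\Lambda=a\cdot z_\bu$ after translation, with $a\perp E_\bu$ and $|a|^2=\Var(\Lambda X)$. So $\mathrm{dist}\{y(t,\bu),E_\bu\}\ge\kappa$. By \eqref{eq:T}, such configurations contribute $O(\lambda^{kd}e^{-\kappa\lambda^2})$ to $\Theta(\lambda)$.

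The other configurations lie in distinct balls, with centers $x_1,\dots,x_j$ and $x_1\in W_\tau$. Finitely many such tuples matter. Write the points as $x_i+s_i/\lambda$. By \eqref{eq:KR}, $\lambda^{-jd}\rho(t,\bu;\lambda h)$ is bounded by $Ce^{-\kappa|s|^2}$ and converges to
\[
p\{h''(x_1)s_1,\dots,h''(x_j)s_j\}\prod_ig_{\ell_i}\{h''(x_i)\},
\]
where $p$ is the density of $\{X'(x_i)\}_i$. This limit is a probability density in $s$ if each $\ell_i$ is the index of $x_i$, and is zero otherwise.

It follows that the polynomial $\Theta$ is bounded on $[1,\infty)$, hence constant. Suppose that each tuple of distinct critical points of $h$ is a Lebesgue point of the corresponding $\psi_j$. Then we can pass to the limit and obtain
\begin{equation}\label{eq:rigid}
\sum_{1\le\#S\le k}\tilde\psi_{\#S}(S)=\Theta(0)=\E\Phi(\one_{W_\tau}\psi).
\end{equation}
Here $S$ runs over the sets of indexed critical points of $h$, modulo translation by $\tau\mathbb Z^d$. The right side does not depend on $h$.

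\emph{Step 4: moving the critical points.} Suppose that some $\tilde\psi_j$ with $j\ge2$ is not a.e.\ zero, and take the largest such $j$. Fix distinct points $x_1,\dots,x_j$ with indices, and take $\tau$ large compared with $R$ and their diameter. There is a Morse function on the torus $\R^d/\tau\mathbb Z^d$ whose critical points $x_1,\dots,x_m$ include these, with the given indices. To get one, prescribe quadratic forms near the $j$ points and perturb a smooth extension away from them.

Composing with diffeomorphisms of the torus moves $x_1,\dots,x_m$ independently to arbitrary nearby positions and preserves the indices. The score vanishes near any tuple that contains two lifts of the same point. So the Lebesgue point and boundary conditions hold for a.e.\ position, and the left side of \eqref{eq:rigid} is a.e.\ constant near $(x_1,\dots,x_m)$. Apply $\nabla_{x_1}\otimes\dots\otimes\nabla_{x_j}$ in the sense of distributions. Terms with more than $j$ points vanish a.e. Every other term except $\tilde\psi_j(x_1,\dots,x_j)$ misses one of these $j$ variables. Hence
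\begin{equation}\label{eq:pde}
\nabla_{x_1}\otimes\dots\otimes\nabla_{x_j}\,\tilde\psi_j=0
\end{equation}
on the open set of distinct $j$-tuples.

Let $U$ be a distribution on this set that vanishes on tuples of diameter above $2R$ and satisfies $\nabla_{x_i}U=0$. Since $d\ge2$ or $j=2$, we can join $x_i$ to a distant point by a path avoiding the other points. On the product of a thin neighbourhood of the path and small balls around the other points, $U$ does not depend on $x_i$. Therefore $U=0$. Applying this $j$ times to \eqref{eq:pde} gives $\tilde\psi_j=0$ a.e., a contradiction.

Thus \eqref{eq:rigid} says that the sum of $\psi_1$ over the critical points is the same for all Morse functions of the torus. Near a regular point one can create exactly two new critical points, of indices $\ell$ and $\ell+1$ \cite[Lemma 8.2]{Mil}. So $\psi_1(\ell)+\psi_1(\ell+1)=0$, and $\psi$ is trivial.

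\subsection{Trivial scores have zero variance}

Suppose first that all $\tilde\psi_j$, $j\ge1$, vanish a.e. Then the occurrences lying entirely in $W_n$ cancel a.s. The remaining ones define an admissible sequence with limit $0$, so $\cV(\psi)=0$.

Since $\cV^{1/2}$ is a seminorm, it remains to treat the score $(-1)^\ell$ of order one. The determinant is affine in each rank one direction $\xi\xi^\top$. The Gaussian interpolation formula therefore gives $\E\det\{X''(0)+M\}=\det M$. Since $X'(0)$ is independent of $X''(0)$, with density $p$ say,
\[
\sum_\ell(-1)^\ell\rho\{t,(0;\ell);h\}=p\{h'(t)\}\det h''(t).
\]
The part of degree $q$ in $h$ has the form $P(h')\det h''$ with $P$ a polynomial. It equals $\mathrm{div}\{\mathrm{cof}(h'')V(h')\}$ for a polynomial vector field $V$ with $\mathrm{div}\,V=P$. Take $h=\sum_{i\le q}a_ie^{\ii\xi_i\cdot t}$ and extract the coefficient of $a_1\cdots a_q$. This shows that $m_q=0$ on $H_q$. For scores of order one, Parseval's identity shows that $\cV_q(\psi)$ equals the right side of \eqref{eq:lower}. Hence $\cV(\psi)=\sum_{q\ge2}\cV_q(\psi)=0$. \qed

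\section{Proof of Theorem~\ref{thm:K}}\label{app:K}

Write $n^dS_n(r)=\Phi(\phi_{n,r})$. Let $\psi^r$ be the indicator of pairs with $|u|\le r$ and both indices in $\cL$. Let $\psi^\circ$ be the indicator of single points with index in $\cL$.

\subsection{The first chaos}

We claim that
\begin{equation}\label{eq:pi1}
n^{d/2}\|\pi_1\hat\rho_\cL\|_2+n^{d/2}\big\|\sup_{r\le R}|\pi_1S_n(r)|\big\|_2\to0.
\end{equation}
For symmetric $\cL$ both terms are zero. The right side of \eqref{eq:eps} for $\phi_{n,R}$ also bounds the supremum over $r$, which proves the claim under \cond3.

Now let $d\le3$. Let $b_u$ be the sum of $b_\bu$ over the indices in $\cL$, with $u=0$ for single points. The reflection $h\mapsto h(u-\cdot)$ preserves the law of $X$, preserves indices and exchanges $0$ and $u$. So $b_u(\xi)=e^{\ii\xi\cdot u}b_u(-\xi)$. As $b_u(0)=0$, this forces $\nabla b_u(0)=0$. Lemma~\ref{lem:symbol} and Cauchy's estimate give $|b_u(\xi)|\le C\brho(u)|\xi|^2$ for $|\xi|\le1$. Using Lemma~\ref{lem:close} for $|\xi|\ge1$, we get
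\[
|b_0(\xi)|^2+\int_{|u|\le R}\frac{|b_u(\xi)|^2}{\brho(u)}\dd u\le C\min(1,|\xi|^2)\,w(\xi).
\]
As a function of $t$, each kernel is a bounded multiple of the indicator of a box with sides at most $n$. By the Minkowski and Cauchy--Schwarz inequalities, the square of the left side of \eqref{eq:pi1} is at most $C\int k_nwf$, where
\[
k_n(\xi)=\min(1,|\xi|^2)\prod_{i=1}^d\min\{n,(n\xi_i^2)^{-1}\}.
\]
From $\min(1,|\xi|^2)\le\sum_i\min(1,\xi_i^2)$ we get $\|k_n\|_1=O(n^{-1})$ and $\|k_n\|_2=O(n^{(d-3)/2})=O(1)$. Splitting $wf$ into a bounded part and a part that is small in $L^2$ proves \eqref{eq:pi1}.

\subsection{Proof of (i) and (ii)}

Theorem~\ref{thm:clt}, \eqref{eq:pi1} and the delta method give the convergence in (i). The linear combination of the coordinates with coefficients $a_0,\dots,a_m$ has limiting variance $\cV(\psi)$, where
\[
\psi=a_0\psi^\circ+\sum_{i=1}^ma_i\big\{\rho_\cL^{-2}\psi^{r_i}-2\rho_\cL^{-1}K_\cL(r_i)\psi^\circ\big\}.
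\]
If $\cV(\psi)=0$, then $\psi$ is trivial by Theorem~\ref{thm:pos}. Its part of order two is symmetric, so $a_1=\dots=a_m=0$. Then $a_0\one_\cL(\ell)=a(-1)^\ell$. The left side does not change sign, so $a=a_0=0$. This proves (i).

Let $\Xi_n(r)=n^{d/2}\pi_{\ge2}S_n(r)$. By Proposition~\ref{prop:var}, $\E\{\Xi_n(r')-\Xi_n(r)\}^2\le C\mu(r<|u|\le r')$. For $0<s<1/2$, the integral of $|r-r'|^{-1-2s}$ over $0\le r<x\le r'\le R$ is bounded in $x$. By Fubini's theorem, $\sup_n\E\|\Xi_n\|^2_{H^s[0,R]}<\infty$. The embedding $H^s\subset L^p$ is compact for $s>1/2-1/p$, so $(\Xi_n)$ is tight in $L^p$. Every continuous linear form of $\Xi_n$ comes from an admissible sequence, so Theorem~\ref{thm:clt} identifies the joint limit with $\hat\rho_\cL$. Part (ii) follows from \eqref{eq:pi1} and the identity
\begin{equation}\label{eq:slutsky}
\hat K_\cL-K_\cL=\hat\rho_\cL^{-2}\big\{S_n-\E S_n-K_\cL\,(\hat\rho_\cL^2-\rho_\cL^2)\big\}\qquad\text{on }\{\hat\rho_\cL>0\}.
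\end{equation}

\subsection{Proof of (iii)}

For an interval $I\subseteq[0,R]$, let $\Xi_n(I)$ be the increment of $\Xi_n$. Let $P_a$ be the part of the increment of $n^dS_n$ coming from pairs with first point in $Q_a$, and put $Y_a=\pi_{\ge2}P_a$. Let $P^*(I)$ count the pairs of critical points with first point in $Q_0$ and distance in $I$. Define
\[
\mu^*(I)=\mathrm{length}(I)+\E\{P^*(I)P^*([0,R])^5\}.
\]
This is a non-atomic measure, and it is finite by Proposition~\ref{prop:mom}. We show that
\begin{equation}\label{eq:four}
\E\,\Xi_n(I)^4\le C\{\mu^*(I)^{3/2}+n^{-d}\mu^*(I)\}.
\end{equation}

By the triangle inequality we may restrict $a$ to one class modulo $L\mathbb Z^d$, with $L$ large and fixed. Let $p_j=\sum_aY_a^j$ and $e_4=\sum^{\ne}Y_{a_1}Y_{a_2}Y_{a_3}Y_{a_4}$. Newton's identity reads $e_4=p_1^4-6p_1^2p_2+3p_2^2+8p_1p_3-6p_4$. Since $|p_j|\le p_2^{j/2}$ for $j\ge2$, it gives
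\[
p_1^4\le2e_4+Cp_2^2.
\]

\emph{The term $p_2$.} We have $\E P_a^4+\E P_a^6\le C\mu^*(I)$. Lemma~\ref{lem:chaos} gives $\|P_a-Y_a\|_4\le C\mu^*(I)$. For $a\ne b$, \eqref{eq:Cq} and tameness give $\E P_aP_b\le C\mu^*(I)^2$. Hence
\[
\E P_a^2P_b^2\le(\E P_aP_b)^{1/2}(\E P_a^3P_b^3)^{1/2}\le C\mu^*(I)^{3/2}.
\]
So $\E p_2^2\le C\{n^{2d}\mu^*(I)^{3/2}+n^d\mu^*(I)\}$.

\emph{The term $e_4$.} Expand the four factors by Lemma~\ref{lem:chaos} and apply Wick's formula. Pairings are grouped by the loopless multigraph $(n_{ij})$ that they induce on four vertices. Its degrees $q_i$ are at least two, and it corresponds to $\prod_iq_i!/\prod_{i<j}n_{ij}!$ pairings. Using \eqref{eq:T} and $q_i!\le3^{q_i}\prod_jn_{ij}!$, we get
\begin{equation}\label{eq:diag}
\Big|\E\prod_{i=1}^4Y_{a_i}\Big|\le C\sum_{(n_{ij})}\int\prod_{i<j}\{C|\Gamma_{\bu_i\bu_j}(t_i-t_j)|\}^{n_{ij}}\prod_i\brho(\bu_i)\dd t_i\dd\bu_i,
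\end{equation}
where $t_i\in Q_{a_i}$ and $\bu_i$ is a pair with distance in $I$. For large $L$, each brace has the form $\gamma_{ij}/2$ with $\gamma_{ij}\le1$, so the series converges.

To justify the termwise expansion, replace $Y_a$ by $\sum_q\theta^q\pi_qY_a$. For $\theta<3^{-1/2}$ this series converges in $L^4$ by hypercontractivity. The Ornstein--Uhlenbeck semigroup is analytic and strongly continuous on $L^4$ \cite[Chapter III]{Ste}. So the expectation is analytic in $\theta\in(0,1)$ and continuous at $1$, and it agrees with its power series up to $\theta=1$.

For each multigraph, $\int\prod\gamma_{ij}^{n_{ij}}\dd t_1\cdots\mathrm dt_4$, summed over the cubes, is $O(n^{2d})$. Indeed, suppose that a vertex has only one neighbour, say $4$ is joined only to $3$. Then the product is at most $\gamma_{34}^2(\gamma_{12}^2+\gamma_{13}^2)$. Otherwise the graph contains a cycle through all four vertices, say $1234$, and the product is at most $\gamma_{12}^2\gamma_{34}^2+\gamma_{23}^2\gamma_{14}^2$. In both cases tameness gives the bound. Hence $|\E e_4|\le Cn^{2d}\mu^*(I)^4$, and \eqref{eq:four} follows.

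\emph{Chaining.} Divide $[0,R]$ into $2^m$ intervals of equal $\mu^*$-mass. For $2^m\le n^d$, \eqref{eq:four} gives $\|\max_I|\Xi_n(I)|\|_4\le C2^{-m/8}$, which is summable in $m$. Consider an interval at the finest of these levels. Since $S_n$ is monotone, the oscillation of $n^{d/2}(S_n-\E S_n)$ on it exceeds the absolute value of its increment by at most $Cn^{d/2}\mu^*(I)=O(n^{-d/2})$. Together with \eqref{eq:pi1}, this shows that $n^{d/2}(S_n-\E S_n)$ is asymptotically equicontinuous. Part (iii) follows from the convergence of finite-dimensional distributions and \eqref{eq:slutsky}. \qed

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

\subsection{Proof of (i)}

Sufficiency follows from Lemma~\ref{lem:tame} and Proposition~\ref{prop:var}. For necessity, \eqref{eq:lower} gives
\begin{equation}\label{eq:m2}
\int m_2(\xi,-\xi)^2f(\xi)^2\dd\xi<\infty
\end{equation}
for every score supported in some $\cU_{2,\eta}$.

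Consider first the number of local minima, with intensity $\rho_0$. Its Kac--Rice density is $p\{h'(t)\}\,\E g_0\{X''(0)+h''(t)\}$, where $p$ is the density of $X'(0)$. For a unit vector $e$ put $\beta_e(s)=\E g_0\{X''(0)+see^\top\}$. With $e=\xi/|\xi|$, the functions $m_1$ and $m_2$ of this score are
\[
m^\circ_1(\xi)=-p(0)\beta_e'(0)|\xi|^2,\qquad m^\circ_2(\xi,-\xi)=p(0)\beta_e''(0)|\xi|^4-\rho_0\,\xi^\top\{\Var X'(0)\}^{-1}\xi.
\]
Let $H_\perp$ be the block of $X''(0)$ on $e^\perp$ and let $\omega$ be its Schur complement. Then $g_0\{X''(0)+see^\top\}=g_0(H_\perp)(\omega+s)^+$, with $g_0(H_\perp)=1$ if $d=1$. Given the entries other than $e^\top X''(0)e$, the variable $\omega$ is a non-degenerate Gaussian. So $\beta'_e(0)$ and $\beta''_e(0)$ are positive, and they are continuous in $e$. Hence $|m_2^\circ(\xi,-\xi)|\asymp w_0(\xi)$ near $0$ and near infinity. By \eqref{eq:m2}, $w_0f$ is square integrable there.

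Now fix $\xi\ne0$ and let $\bu$ be a pair of minima at $0$ and $u$. The Kac--Rice density is a smooth function of $(\Sigma_\bu,J_\bu h)$. As $|u|\to\infty$, $\Sigma_\bu$ tends to an invertible block diagonal matrix, for which the density factorizes. Therefore
\[
\langle T_2(\bu),\hat Z_\bu(\xi)\otimes\hat Z_\bu(-\xi)\rangle=2\rho_0m^\circ_2(\xi,-\xi)+2m^\circ_1(\xi)^2\cos(\xi\cdot u)+o(1).
\]
Since $m_1^\circ(\xi)\ne0$, this is non-zero for some $u$. Take $R>|u|$, and let $\psi$ be the indicator of pairs of minima with difference in a small ball around $u$. Its function $m_2(\cdot,-\cdot)$ is bounded away from $0$ near $\xi$. By \eqref{eq:m2}, $f$ is locally square integrable away from $0$. This proves (i).

\subsection{Proof of (ii)}

Let $\xi_0=1$. Choose $\xi_1$ large and $\xi_j\ge\xi_{j-1}^j$ such that $\tilde w\le2^{-j}w$ on $\{|\xi|\ge\xi_j\}$. For $j\ge1$ let $\varepsilon_j=e^{-2\xi_j}w(\xi_j)^2\le1$, and define
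\[
f(\xi)=\sum_{j\ge1}\varepsilon_j^{-1}e^{-\xi_j}\,\one(\xi_j\le|\xi|\le\xi_j+\varepsilon_j).
\]
All spectral moments are finite. So $X$ is smooth, and \cond2 holds by \cite[Theorem 1.2]{GS}. Each term of the sum contributes an amount $\asymp1$ to $\int w^2f^2$, and hence $\tilde wf\in L^2$. Take $R=1$ and $\psi(0,u;\ell,\ell')=(-1)^{\ell+\ell'}\psi_*(u)$, where $\psi_*(u)=\cos(\xi_ju)$ on $(\xi_j^{-1},\xi_{j-1}^{-1}]$. Set $\psi=0$ on all other patterns.

Let $\varrho$ be the correlation function of $X'$ and $\lambda_2=\Var X'(0)$. The signed counting measure of the critical points is the derivative of $\frac12\mathrm{sgn}X'$, whose covariance is $(2\pi)^{-1}\arcsin\varrho$. So the signed pair intensity is $-(2\pi)^{-1}(\arcsin\varrho)''(u)$. Adding to $X$ an independent Gaussian sinusoid changes $c$ into $c+\varepsilon\cos(\xi\,\cdot)$. By Lemma~\ref{lem:entire}, $\langle T_2(\bu),\hat Z_\bu(\xi)\otimes\hat Z_\bu(-\xi)\rangle$ is twice the derivative of $\rho(\bu)$ in $\varepsilon$ at $0$. Thus
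\[
m_2(\xi,-\xi)=-\frac{\xi^2}{\pi\lambda_2}\int_0^1\psi_*(u)\,\frac{\mathrm d^2}{\mathrm du^2}\frac{\cos(\xi u)-\varrho(u)}{\sqrt{1-\varrho(u)^2}}\dd u.
\]

We have $(1-\varrho^2)^{-1/2}=a(u)/u$ with $a$ smooth and positive on $[0,1]$. The fraction above is $\xi a(u)b(\xi u)$, with $b(x)=(\cos x-1)/x$, plus a smooth function independent of $\xi$. The functions $b,b',b''$ are bounded, and $b''(x)=-x^{-1}\cos x+O(x^{-2})$ for $x\ge1$. Hence, for $\xi\ge1$,
\[
m_2(\xi,-\xi)=\frac{\xi^4}{\pi\lambda_2}\Big\{\int_{1/\xi}^1\psi_*(u)a(u)\cos(\xi u)\,\frac{\mathrm du}u+O(1)\Big\}.
\]
For $\xi\in[\xi_j,\xi_j+1]$ we have $\cos(\xi u)=\cos(\xi_ju)+O(u)$. The braces are then at least $\kappa\log\xi_j-C\log\xi_{j-1}-C$. So $m_2(\xi,-\xi)\ge\kappa w(\xi)$ on this interval for large $j$. The integral in \eqref{eq:m2} diverges, and \eqref{eq:lower} concludes the proof. \qed

\section{Proof of Proposition~\ref{prop:mom}}\label{app:mom}

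The smooth case follows from \cite[Theorem 1.2]{GS}. For Mat\'ern fields we combine local nondeterminism \cite{Pit} with a comparison with random polynomials, an idea taken from \cite{GS}.

\emph{Step 1: comparison of densities.} Let $(V,H)$ be a centered jointly Gaussian vector and symmetric matrix, with $V$ non-degenerate. Put $\delta(V,H)=p_V(0)\,\E(|\det H|\mid V=0)$. If $H_1,H_2$ are centered Gaussian with $\Var H_1\le\Var H_2$, then
\begin{equation}\label{eq:mono}
\E|\det H_1|\le C\,\E|\det H_2|.
\end{equation}
To see this, write $H_2$ in law as $H_1$ plus a linear image of an independent standard Gaussian vector, and apply \eqref{eq:poly} at $x=0$. Conditional covariances are monotone in the joint covariance. Hence
\begin{equation}\label{eq:comp}
\Var(V,H)\le a^2\Var(\tilde V,\tilde H),\quad\Var V\ge b^2\Var\tilde V\quad\Longrightarrow\quad\delta(V,H)\le C(a/b)^d\delta(\tilde V,\tilde H).
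\end{equation}

Let $X_*$ be the residual of $X$ after regression on $X'(t_1),\dots,X'(t_{j-1})$, and put $\delta_j(t)=\delta\{X_*'(t),X_*''(t)\}$. In the $p$-point Kac--Rice density, factor the density of the gradients successively. Separate the determinants by H\"older's inequality and \eqref{eq:poly}. Then use \eqref{eq:mono} to drop, in the $j$th factor, the conditioning at $t_{j+1},\dots,t_p$. This gives
\begin{equation}\label{eq:prod}
\brho(t_1,\dots,t_p)\le C_p\prod_{j=1}^p\delta_j(t_j).
\end{equation}

\emph{Step 2: one ball.} Let $r\le1$, and suppose that $B(x,2r)$ contains none of $t_1,\dots,t_{j-1}$. Let $t\in B(x,r)$ and let $e$ be a unit vector. The variable $e\cdot X_*'(t)$ is the value at $X$ of a distribution whose $H^{-\nu-d/2}$ norm is comparable to its standard deviation. Test this distribution on $\varphi\{(\cdot-t)/r\}$, where $\varphi$ is a bump in the unit ball with gradient $e$ at $0$. The value is $1/r$, and the test function has $H^{\nu+d/2}$ norm $O(r^{-\nu})$. Therefore $\Var X_*'(t)\ge\kappa r^{2\nu-2}I$.

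Fix $2<\beta<\nu$ and put $m=\lfloor\beta\rfloor$ and $b=r^{\nu-\beta}$. Let $\tilde X(s)=r^{-\beta}X_*(x+rs)$ for $|s|\le1$, so that $\Var\tilde X'\ge\kappa b^2I$. Let $P$ be the mean square Taylor polynomial of degree $m$ of $\tilde X$ at $0$. Before regression, the first two derivatives of the remainder have symbols $O(|\xi|^\beta)$. Regression only lowers variances, so the first two derivatives of $\tilde X-P$ have variances at most $C\int|\xi|^{2\beta}f<\infty$.

Let $\tilde P$ be $P$ plus an independent quadratic polynomial with independent standard Gaussian coefficients. On the unit ball,
\[
\Var(\tilde X',\tilde X'')\le C\,\Var(\tilde P',\tilde P''),\qquad\Var\tilde P'\le2\Var\tilde X'+CI\le Cb^{-2}\Var\tilde X'.
\]
By B\'ezout's theorem, $\tilde P$ has at most $m^d$ non-degenerate critical points. So \eqref{eq:comp} and the Kac--Rice formula give
\[
\int_{B(x,r)}\delta_j(t)\dd t\le Cr^{-d(\nu-\beta)}.
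\]

\emph{Step 3: summation over scales.} Let $\varepsilon\le1$. The points of $[0,1]^d$ at distance at least $\varepsilon$ from $t_1,\dots,t_{j-1}$ are covered by $O\{j\log(2/\varepsilon)\}$ balls as in Step 2, with radii at least $\varepsilon/8$. Integrate \eqref{eq:prod} in $t_p,\dots,t_1$ successively, with $\beta$ close to $\nu$. For every $\gamma>0$, the expected number of $\varepsilon$-separated $p$-tuples of critical points in $[0,1)^d$ is thus $O(\varepsilon^{-\gamma})$.

Let $M_i$ be the number of dyadic subcubes of side $2^{-i}$ that contain at least two critical points. A fraction at least $2^{-d}$ of them are mutually $2^{-i}$-separated. So $\E M_i^p\le C2^{\gamma i}$ for all $p$ and all $\gamma>0$. Let $a=\min(2,\nu-2)$. Then $\sigma_u^2\le C|u|^a$, and the first estimate of Lemma~\ref{lem:close} gives $\E M_i\le C2^{-ai}$. Therefore
\[
\E M_i^p\le(\E M_i)^{1/2}(\E M_i^{2p-1})^{1/2}\le C2^{-ai/4}.
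\]
If $N\ge2$, each critical point is alone in a child of a cube counted by some $M_i$. So $N\le1+2^d\sum_{i\ge0}M_i$, which belongs to $L^p$. \qed

\end{document}
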